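\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SQC}{\mathcal{SQC}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\by}{\boldsymbol y}
\newcommand{\Real}{\operatorname{Re}}
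\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Sharp splitting on infinite tensor products]{Similarity to contraction semigroups on infinite tensor products: sharp splitting and a criterion in the holomorphic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03, 47A65; Secondary 47A60, 47A80}
\keywords{infinite tensor products, holomorphic semigroups, similarity, contractions, square functions}

\begin{document}

\begin{abstract}
Oliva-Maza and Tomilov proved that an incomplete infinite tensor product of Hilbert space semigroups is similar to a contraction semigroup if the similarity constants of its suitably rescaled factors have a finite product, and only if these constants are bounded. We close this gap for bounded holomorphic products: boundedness of the constants is necessary and sufficient. For arbitrary semigroups, we prove the necessary condition with the optimal constant and without any regularity assumption. We also show that holomorphy is the exact threshold. Under any weaker growth condition on the derivative at zero, the product condition cannot be relaxed, even for matrix factors whose tensor product has norm arbitrarily close to one at all times.
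\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivalent Hilbertian norm in which a semigroup is contractive gives access to unitary dilations and to von Neumann's inequality. Boundedness of the semigroup does not guarantee that such a norm exists \cite{Foguel,Packel}, even in the holomorphic case \cite{LeMerdy}. This paper is concerned with its existence for infinite tensor products.

Let $\cT=(T(t))_{t\ge0}$ be a semigroup on a Hilbert space $H$; no continuity is assumed unless stated. Its \emph{similarity constant} $\cC(\cT)\in[1,\infty]$ is the infimum of those $c\ge1$ for which there is a selfadjoint operator $P$ with
\begin{equation}\label{eq:P}
I\le P\le c^2I,\qquad T(t)^*PT(t)\le P,\quad t\ge0.
\end{equation}
We write $\cT\in\SC$ if $\cC(\cT)<\infty$. For $d\in\RR$ put $e_d\cT=(e^{dt}T(t))_{t\ge0}$, and write $\cT\in\SQC$ if $e_d\cT\in\SC$ for some $d$. A real sequence $(d_n)\in\ell^1$ with $\sum_nd_n=0$ will be called \emph{balancing}.

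Similarity to a contraction tends to pass from a tensor product to its factors. This was observed for two operators by Paulsen, Pearcy and Petrovi\'c \cite{PPP}. For semigroups it was established by Oliva-Maza and Tomilov, first for finitely many factors \cite{OT1} and then for infinitely many \cite{OT2}; see also \cite{OT0}. Let
\[
\cT=\bigotimes\nolimits_{n\in\NN}^{\by}\cT_n
\]
be a nonzero incomplete tensor product of semigroups that are locally bounded on $(0,\infty)$. The main result of \cite{OT2}, Theorem~7.3 there, states that
\begin{equation}\label{eq:OT}
\prod_n\cC(e_{d_n}\cT_n)<\infty
\quad\Longrightarrow\quad \cT\in\SC\quad\Longrightarrow\quad
\sup_n\cC(e_{d_n}\cT_n)<\infty,
\end{equation}
where each outer condition is understood to hold for some balancing sequence. By \cite[Theorem~7.8]{OT2}, neither implication can be reversed. However, the counterexample given there to the converse of the second implication is an unbounded semigroup. This suggests the following question: \emph{is a bounded tensor product in $\SC$ as soon as the similarity constants of its balanced factors are bounded?} We show that the answer is positive if the product is bounded in a sector, and negative in general.

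\subsection{Main results}

Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, where $0<\theta<\pi/2$. A $C_0$-semigroup is \emph{holomorphic} on $\Sigma_\theta$ if it has a holomorphic extension to $\Sigma_\theta$ that is bounded for $|z|\le1$. It is \emph{bounded holomorphic} if the extension is bounded on some $\Sigma_\theta$. The growth bound of $\cT$ is denoted by $\omega(\cT)$.

\begin{theorem}\label{thm:hol}
Let $\cT_n$, $n\in\NN$, be $C_0$-semigroups such that $\cT=\bigotimes_n^{\by}\cT_n$ is a holomorphic $C_0$-semigroup.
\begin{enumerate}
\item[(i)] $\cT\in\SQC$ if and only if $\sup_n\cC(e_{d_n}\cT_n)<\infty$ for some real $(d_n)\in\ell^1$.
\item[(ii)] If $\cT$ is bounded holomorphic, then $\cT\in\SC$ if and only if $\sup_n\cC(e_{d_n}\cT_n)<\infty$ for some balancing sequence $(d_n)$.
\item[(iii)] If $\|T(z)\|\le M$ on $\Sigma_\theta$ and $\omega(\cT)=0$, then, with $d_n=-\omega(\cT_n)$,
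\[
\sup_n\cC(e_{d_n}\cT_n)\le\cC(\cT)\le K\sup_n\cC(e_{d_n}\cT_n)^2,
\]
where $K$ depends only on $M$ and $\theta$.
\end{enumerate}
\end{theorem}

The constants of the factors need not tend to $1$, so in general the contractive norm on the product cannot be obtained by tensoring norms on the factors. We do not know whether the exponent $2$ in (iii) is optimal.

Our second result concerns arbitrary semigroups. For $c\ge1$ set
\[
\omega_c(\cT):=\inf\{\lambda\in\RR:\ \cC(e_{-\lambda}\cT)\le c\},\qquad \inf\emptyset:=\infty.
\]
This is the best exponential rate available in a norm of distortion at most $c$. Recall that a function $a$ is \emph{additive} if $a(s+t)=a(s)+a(t)$.

\begin{theorem}\label{thm:split}
Let $\cT=\bigotimes_n^{\by}\cT_n$ be a nonzero semigroup.
\begin{enumerate}
\item[(i)] If $\cT\in\SC$, then there are additive functions $a_n:\RR\to\RR$, with $\sum_n|a_n(t)|<\infty$ and $\sum_na_n(t)=0$ for all $t$, such that
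\[
\sup_n\cC(e^{a_n}\cT_n)\le\cC(\cT).
\]
If the factors are locally bounded on $(0,\infty)$, then one can take $a_n(t)=d_nt$ with $(d_n)$ balancing.
\item[(ii)] If the factors are locally bounded on $(0,\infty)$, then for every $c\ge1$
\[
\omega_c(\cT)=\lim_{N\to\infty}\omega_c(\cT_1\otimes\dots\otimes\cT_N).
\]
If this number is finite, then $\sum_n\omega_c(\cT_n)_+<\infty$ and $\sum_n\omega_c(\cT_n)\le\omega_c(\cT)$.
\end{enumerate}
\end{theorem}

The bound in (i) is attained when all factors but one are trivial. In \cite{OT2} it is obtained when $\omega(\cT)=0$; for $\omega(\cT)<0$ the estimate there involves further data of $\cT$. Without local boundedness, exponential rescalings do not suffice \cite[Proposition~7.6]{OT2}, and (i) identifies their substitute. Part (ii) gives an exact criterion: $\cC(\cT)\le c$ if and only if the limit is nonpositive.

That criterion involves finite subproducts rather than single factors. The last theorem shows that, outside the holomorphic class, the similarity constants of the single factors cannot do better than \eqref{eq:OT}. Recall that a $C_0$-semigroup is holomorphic if and only if it is differentiable and $\|T'(t)\|=O(1/t)$ as $t\to0$; see \cite[Theorem~II.4.6]{EN}.

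\begin{theorem}\label{thm:sharp}
Let $c_n\ge1$ with $\prod_nc_n=\infty$, let $0<\eta<1$, and let $w:(0,1]\to[1,\infty)$ satisfy $w(t)\to\infty$ as $t\to0$. There exist $C_0$-semigroups $\cT_n$ on finite-dimensional Hilbert spaces, and unit vectors $y_n$ fixed by $\cT_n$, such that
\[
\cC(\cT_n)\le c_n,\qquad \prod_n\sup_{t\ge0}\|T_n(t)\|\le1+\eta,
\]
and the following hold for $\cT=\bigotimes_n^{\by}\cT_n$.
\begin{enumerate}
\item[(i)] $\cT$ is a differentiable $C_0$-semigroup with $\|T'(t)\|\le w(t)/t$ for $0<t\le1$.
\item[(ii)] $\cT\notin\SQC$.
\item[(iii)] If $(c_n)$ is bounded, then $\bigl(\bigotimes_n^{\by}T_n(\lambda_nt)\bigr)_{t\ge0}\in\SC$ for suitable $\lambda_n>0$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), no general criterion can be phrased in terms of invariants of the single factors that are unchanged by a change of speed. The quantities $\cC(\cT_n)$ and $\sup_t\|T_n(t)\|$ are of this kind.

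\subsection{Methods and organization}

Section~\ref{sec:prelim} collects preliminaries. Theorem~\ref{thm:split} is proved in Section~\ref{sec:split}. As in \cite{OT1,OT2}, we slice a contractive norm on the product and average the slices; the use of an invariant mean for this purpose is taken from \cite{OT2}. The new point is to slice along a Hahn--Banach functional witnessing that the other factor has a \emph{larger} similarity constant. This loses nothing in the constant, and it treats all growth bounds at once.

Section~\ref{sec:finite} contains the core of Theorem~\ref{thm:hol}, an estimate for finite products that does not depend on the number of factors. We bound a square function of each factor by its defect operator and combine these bounds in a telescoping sum. The passage from square functions to similarity follows McIntosh \cite{McIntosh} and Le Merdy \cite{LeMerdy}. Section~\ref{sec:hol} deduces Theorem~\ref{thm:hol} and gives examples.

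Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} using translation semigroups weighted by almost decreasing projections. The blocks are assembled by time rescaling, as in Chernoff's example \cite{Chernoff}.

\medskip
\noindent\textbf{Notation.} Hilbert spaces are complex and nonzero. For a selfadjoint operator $Q$ we put $Q[u]:=\langle Qu,u\rangle$, and for an operator $S$ we put $\Real S:=(S+S^*)/2$. For $x\in\RR$, $x_+:=\max\{x,0\}$. A semigroup is \emph{nonzero} if $T(t)\ne0$ for some $t>0$. We fix a translation-invariant mean $m$ on the bounded $1$-periodic functions on $\RR$.

\section{Preliminaries on similarity constants and infinite tensor products}\label{sec:prelim}

\subsection{Similarity constants}

The constant $\cC(\cT)$ is unchanged by taking adjoints, by a change of speed, by tensoring with an identity, and by multiplication with $e^{i\beta t}$, $\beta\in\RR$. The constant of an orthogonal sum is the supremum of the constants of the summands, and $\cC(e_d\cT)$ is nondecreasing in $d$.

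\begin{lemma}\label{lem:lsc}
If $T^{(k)}(t)\to T(t)$ strongly for every $t\ge0$, then $\cC(\cT)\le\liminf_k\cC(\cT^{(k)})$. The infima defining $\cC(\cT)$ and $\omega_c(\cT)$ are attained when they are finite.
\end{lemma}

\begin{proof}
Passing to a subsequence, take $P_k$ satisfying \eqref{eq:P} for $\cT^{(k)}$ with constants tending to the lower limit $c$, which we may assume finite. Since $P_k[T^{(k)}(t)x]-P_k[T(t)x]\to0$, any weak cluster point of $(P_k)$ satisfies \eqref{eq:P} for $\cT$. The last assertion follows by taking $\cT^{(k)}=\cT$, or rescalings of $\cT$.
\end{proof}

We also note the obvious bound
\begin{equation}\label{eq:lowomega}
\omega_c(\cT)\ge t^{-1}\log(\|T(t)\|/c),\qquad t>0.
\end{equation}
In particular, $\omega_c(\cT)>-\infty$ for nonzero $\cT$.

\subsection{Incomplete tensor products}

Let $y_n\in H_n$ with $\sum_n|1-\|y_n\||<\infty$, and let $\bigotimes_n^{\by}H_n$ be von Neumann's incomplete tensor product. We use the following facts from \cite[Section~5.1, Theorem~6.2, Lemmas~6.10 and~7.2]{OT2}.

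\begin{proposition}\label{prop:facts}
The factorwise action of semigroups $\cT_n$ on $H_n$ defines a nonzero semigroup $\cT=\bigotimes_n^{\by}\cT_n$ if and only if, for all sufficiently small $t$, every $T_n(t)$ is nonzero and
\begin{equation}\label{eq:exist}
\prod_n\max\{1,\|T_n(t)\|\}<\infty,\qquad \sum_n|1-\langle T_n(t)y_n,y_n\rangle|<\infty.
\end{equation}
In this case \eqref{eq:exist} holds for all $t\ge0$. For $F\subset\NN$, the product $\cT_F$ of the factors indexed by $F$ is a nonzero semigroup, and
\[
\cT=\cT_F\otimes\cT_{\NN\setminus F},\qquad \|T_F(t)\|=\prod_{n\in F}\|T_n(t)\|.
\]
Moreover, $T_1(t)\otimes\dots\otimes T_N(t)\otimes I\to T(t)$ strongly. If $\cT$ and the factors are locally bounded on $(0,\infty)$, then $\omega(\cT)=\sum_n\omega(\cT_n)$, with unconditional convergence in $[-\infty,\infty)$.
\end{proposition}

We write $\cT_{\le N}$, $\cT_{>N}$ and $\cT_{\ne n}$ for the evident subproducts. Since $|\langle T_n(t)y_n,y_n\rangle|\le\|T_n(t)\|\|y_n\|^2$, condition \eqref{eq:exist} gives
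\begin{equation}\label{eq:tails}
\sum_n\bigl|1-\|T_n(t)\|\bigr|<\infty,\qquad\text{and hence}\qquad\lim_{N\to\infty}\|T_{>N}(t)\|=1,\qquad t\ge0.
\end{equation}

\subsection{Almost additive functions}

Put $\partial u(s,t):=u(s)+u(t)-u(s+t)$. The next lemma is a version of Hyers' stability theorem \cite{Hyers}, proved by the usual invariant mean argument.

\begin{lemma}\label{lem:hyers}
Let $u_n:[0,\delta]\to\RR$ satisfy $u_n(0)=0$ and $\sum_n|\partial u_n(s,t)|\le K$ for $s,t\ge0$, $s+t\le\delta$. Then there are additive functions $b_n:\RR\to\RR$ with $b_n(\delta)=0$ and
\[
\sum_n\bigl|u_n(t)-tu_n(\delta)/\delta-b_n(t)\bigr|\le2K,\qquad 0\le t\le\delta.
\]
If $u_n$ is bounded above on some nondegenerate interval, then $b_n=0$.
\end{lemma}

\begin{proof}
We may assume that $\delta=1$ and $u_n(1)=0$, and extend $u_n$ periodically. If $s,t\in[0,1]$ and $s+t>1$, then $\partial u_n(s,t)=\partial u_n(t,1-t)-\partial u_n(s+t-1,1-t)$. Hence $\sum_n|\partial u_n|\le2K$ on $\RR^2$. Put $r_n(t):=m(\partial u_n(\cdot,t))$, so that $\sum_n|r_n(t)|\le2K$. Averaging the identity
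\[
\partial u_n(s,t)+\partial u_n(s+t,t')=\partial u_n(s,t+t')+\partial u_n(t,t')
\]
in $s$ gives $\partial r_n=\partial u_n$. Thus $b_n:=u_n-r_n$ is additive and periodic. An additive function that is bounded above on an interval is linear, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:normalize}
Let $\cT=\bigotimes_n^{\by}\cT_n$ be nonzero and bounded on compact subsets of $[0,\infty)$. There are additive functions $b_n$, with $\sum_n|b_n(t)|<\infty$ and $\sum_nb_n(t)=0$ for all $t$, such that every subproduct of the semigroups $e^{-b_n}\cT_n$ is bounded on compact subsets of $[0,\infty)$. If the factors are locally bounded on $(0,\infty)$, then all $b_n$ vanish.
\end{corollary}

\begin{proof}
Choose $\delta>0$ with $T(\delta)\ne0$. Since $\|T(\delta)\|\le\|T(t)\|\|T(\delta-t)\|$, the function $u=\log\|T(\cdot)\|$ is bounded on $[0,\delta]$. On this interval the functions $u_n=\log\|T_n(\cdot)\|$ are finite, $\sum_n|u_n(t)|<\infty$, $\partial u_n\ge0$, and $\sum_n\partial u_n=\partial u$. Lemma~\ref{lem:hyers} yields $b_n$ with
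\[
\sup_{0\le t\le\delta}\sum_n|u_n(t)-b_n(t)|<\infty.
\]
So the subproducts are bounded on $[0,\delta]$, and hence on compact sets. The series $\sum_nb_n$ converges absolutely to an additive function that is bounded on $[0,\delta]$ and vanishes at $\delta$. Such a function is zero.
\end{proof}

\section{Splitting with the optimal constant}\label{sec:split}

We first treat two factors. For a bounded function $f$ on $\RR$ with bounded support, put $\int f:=m\bigl(\sum_{k\in\ZZ}f(\cdot+k)\bigr)$. This functional is linear, positive and translation invariant, and it assigns to the indicator of $[\alpha,\beta)$ the value $\beta-\alpha$. In this section $\int_\alpha^\beta f$ stands for $\int f\chi_{[\alpha,\beta)}$, so that no measurability is needed.

\begin{proposition}\label{prop:dichotomy}
Let $\cU$ and $\cV$ be semigroups, with $\cV$ bounded on compact subsets of $[0,\infty)$. If $\cC(\cU\otimes\cV)\le c<\cC(\cV)$, then $\cC(\cU)\le c$.
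\end{proposition}

\begin{proof}
\step{Step 1. A separating functional.}
The set $\mathcal Q=\{Q:I\le Q\le c^2I\}$ of operators on the space of $\cV$ is weak$^*$ compact. Since $\cC(\cV)>c$, there are $t_1,\dots,t_k>0$ such that no $Q\in\mathcal Q$ satisfies $V(t_j)^*QV(t_j)\le Q$ for all $j$. Thus the compact convex set of tuples $(V(t_j)^*QV(t_j)-Q)_j$, $Q\in\mathcal Q$, misses the closed cone of tuples of nonpositive operators. By the Hahn--Banach theorem there are positive functionals $\varphi_j$ with
\begin{equation}\label{eq:sep}
\sum_j\varphi_j(Q)<\sum_j\varphi_j\bigl(V(t_j)^*QV(t_j)\bigr),\qquad Q\in\mathcal Q.
\end{equation}

\step{Step 2. Slices.}
Let $P$ satisfy \eqref{eq:P} for $\cU\otimes\cV$. For $u$ in the space of $\cU$, define $P^u$ by $P^u[v]=P[u\otimes v]$. Then $P^u\in\|u\|^2\mathcal Q$ and $V(h)^*P^{U(h)u}V(h)\le P^u$. The expressions
\[
g_j(u,r):=\varphi_j\bigl(V(r)^*P^uV(r)\bigr)
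\]
are positive quadratic forms in $u$, and they satisfy
\begin{equation}\label{eq:g}
g_j(U(h)u,r+h)\le g_j(u,r),\qquad \sum_jg_j(u,0)\le\sum_jg_j(u,t_j).
\end{equation}
Set
\[
|u|^2:=\sum_j\int_0^{t_j}g_j(u,r)\,dr,\qquad \rho_j(r):=\varphi_j(V(r)^*V(r)),\qquad \rho:=\sum_j\int_0^{t_j}\rho_j(r)\,dr.
\]
Then $\rho\|u\|^2\le|u|^2\le c^2\rho\|u\|^2$ and $\rho<\infty$. By \eqref{eq:sep}, $\rho_j(t_j)>0$ for some $j$. Since $\rho_j(t_j)\le\|V(t_j-r)\|^2\rho_j(r)$, we get $\rho>0$.

\step{Step 3. Contractivity.}
Let $0<h\le\min_jt_j$. By \eqref{eq:g},
\[
\int_h^{t_j}g_j(U(h)u,r)\,dr\le\int_0^{t_j-h}g_j(u,r)\,dr,
\]
while for $0\le r<h$
\[
\sum_jg_j(U(h)u,r)\le\sum_jg_j(U(h-r)u,0)\le\sum_jg_j(U(h-r)u,t_j)\le\sum_jg_j(u,t_j-h+r).
\]
Integrating the last inequality over $[0,h)$ and adding, we obtain $|U(h)u|\le|u|$. The semigroup law extends this to all $h>0$.
\end{proof}

\begin{corollary}\label{cor:super}
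If $\cU$ and $\cV$ are nonzero and bounded on compact subsets of $[0,\infty)$, then
\[
\omega_c(\cU)+\omega_c(\cV)\le\omega_c(\cU\otimes\cV),\qquad c\ge1.
\]
\end{corollary}

\begin{proof}
We may assume that $\lambda=\omega_c(\cU\otimes\cV)$ is finite. For real $\mu<\omega_c(\cV)$, Proposition~\ref{prop:dichotomy} applied to $e_{\mu-\lambda}\cU$ and $e_{-\mu}\cV$ gives $\omega_c(\cU)\le\lambda-\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We begin with (ii). Lemma~\ref{lem:lsc} and Proposition~\ref{prop:facts} give $\omega_c(\cT)\le\liminf_N\omega_c(\cT_{\le N})$, so we may assume $\omega_c(\cT)<\infty$. By Corollary~\ref{cor:normalize}, Corollary~\ref{cor:super} applies to all subproducts. Hence, for finite $F\subset\NN$,
\begin{equation}\label{eq:chain}
\sum_{n\in F}\omega_c(\cT_n)\le\omega_c(\cT_F)\le\omega_c(\cT)-\omega_c(\cT_{\NN\setminus F}).
\end{equation}
If $T(\delta)\ne0$, then \eqref{eq:lowomega} shows that
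\[
\omega_c(\cT_{\NN\setminus F})\ge-\delta^{-1}\Bigl(\log c+\sum_n\bigl|\log\|T_n(\delta)\|\bigr|\Bigr)>-\infty.
\]
Therefore $\sum_n\omega_c(\cT_n)_+<\infty$. By \eqref{eq:lowomega} and \eqref{eq:tails}, $\liminf_N\omega_c(\cT_{>N})\ge-t^{-1}\log c$ for every $t>0$, so this lower limit is nonnegative. Taking $F=\{1,\dots,N\}$ in \eqref{eq:chain} completes the proof of (ii).

To prove (i), let $c=\cC(\cT)$, and suppose first that the factors are locally bounded. The numbers $\omega_c(\cT_n)$ are finite, have summable positive parts, and have sum in $[-\infty,0]$. If the sum is $-\infty$, replace all but a sufficiently large finite number of the negative terms by $0$. Then increase the first term until the sum is zero. This gives a balancing sequence with $-d_n\ge\omega_c(\cT_n)$, so that $\cC(e_{d_n}\cT_n)\le c$. In general, apply this to the factors $e^{-b_n}\cT_n$ from Corollary~\ref{cor:normalize}, whose product is again $\cT$, and put $a_n(t)=d_nt-b_n(t)$.
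\end{proof}

\section{A dimension-free estimate for holomorphic semigroups}\label{sec:finite}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:finite}
Let $\cT_1,\dots,\cT_N$ be holomorphic $C_0$-semigroups on $\Sigma_\theta$ such that
\[
\prod_{n=1}^N\max\{1,\|T_n(z)\|\}\le M,\quad z\in\Sigma_\theta,\qquad\text{and}\qquad \max_n\cC(\cT_n)\le c.
\]
Then $\cC(\cT_1\otimes\dots\otimes\cT_N)\le Kc^2$, where $K$ depends only on $M$ and $\theta$.
\end{theorem}

Throughout the section these hypotheses are in force, and $\lesssim$ denotes an inequality with a constant depending only on $M$ and $\theta$. The generator of $\cT_n$ is $-A_n$. By Cauchy's estimates, $\|t^jA_n^jT_n(t)\|\lesssim1$ for $j=0,1,2$. Put
\[
\Lambda:=\{2^k:k\in\ZZ\},\qquad \Omega:=\{z:1/2<|z|<3,\ |\arg z|<\theta/2\}.
\]
Sums over $r$ or $t$ are taken over $\Lambda$.

\begin{lemma}\label{lem:eps}
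There are numbers $\eps_n(t)>0$, $t\in\Lambda$, such that
\[
\sum_n\eps_n(t)\lesssim1,\qquad \|T_n(z)\|^2\le1+\eps_n(t)\quad(z\in t\Omega),\qquad \eps_n(s)\le\frac st\,\eps_n(t)\quad(s\ge t).
\]
\end{lemma}

\begin{proof}
The functions $g_n(z)=(\|T_n(z)\|^2-1)_+$ are subharmonic, and $\sum_ng_n\le M^2$. Let $\Omega'\subset\Sigma_\theta$ be a bounded neighbourhood of $\overline\Omega$. By the sub-mean value property, $\gamma_n(t):=\sup_{t\Omega}g_n$ is at most a constant times the area mean of $g_n$ over $t\Omega'$. Hence $\sum_n\gamma_n(t)\lesssim1$. Take $\eps_n(t):=2^{-n}+\sum_{r\ge t}(t/r)\gamma_n(r)$.
\end{proof}

\subsection{Defect operators of one factor}

In this subsection we fix a factor and drop the index $n$. For $t\in\Lambda$ define
\begin{gather*}
D_t:=(1+\eps(t))I-\Real T(t),\\
\Delta_t:=(1+2\eps(t))I-T(t)^*T(t),\qquad \widetilde\Delta_t:=(1+2\eps(t))I-T(t)T(t)^*.
\end{gather*}
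Each of these operators is bounded below by $\frac12\eps(t)I$, and its norm is $\lesssim1$. Expanding squares gives
\begin{equation}\label{eq:Did}
2D_t[u]=\Delta_t[u]+\|u-T(t)u\|^2=\widetilde\Delta_t[u]+\|u-T(t)^*u\|^2.
\end{equation}
We use Harnack's inequality in the following form: if $h\ge0$ is harmonic on $t\Omega$, then $h(\rho)+t|\nabla h(\rho)|\lesssim h(t)$ for $\rho\in[t,2t]$.

\begin{lemma}\label{lem:defect}
Let $s,t\in\Lambda$ with $s\ge t$. Then
\begin{enumerate}
\item[(a)] $|\langle tAT(\rho)u,v\rangle|\lesssim D_t[u]^{1/2}D_t[v]^{1/2}$ for $\rho\in[t,2t]$;
\item[(b)] $D_t\lesssim\Delta_t$ and $D_t\lesssim\widetilde\Delta_t$;
\item[(c)] $D_s\lesssim(s/t)D_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=T(t)$ and $\eps=\eps(t)$.

(a) The holomorphic function $(1+\eps)\|u\|^2-\langle T(z)u,u\rangle$ has nonnegative real part on $t\Omega$, and this real part equals $D_t[u]$ at $z=t$. Harnack's inequality gives (a) for $v=u$, and polarization gives the general case.

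(b) The function $h(z)=(1+2\eps)\|u\|^2-\Real\langle T(z)u,Su\rangle$ is harmonic and nonnegative on $t\Omega$, and $h(t)=\Delta_t[u]$. Put $u'=u-Su$. Then
\[
\|Su'\|^2+\Delta_t[u]+\bigl((1+2\eps)\|u\|^2-\|S^2u\|^2\bigr)=2h(2t)\lesssim\Delta_t[u],
\]
and the three terms on the left are nonnegative. It follows that
\[
\Delta_t[Su]\le(1+2\eps)\|u\|^2-\|S^2u\|^2+\eps(1+2\eps)\|u\|^2\lesssim\Delta_t[u].
\]
Therefore
\[
\|u'\|^2\le\Delta_t[u']+\|Su'\|^2\le2\Delta_t[u]+2\Delta_t[Su]+\|Su'\|^2\lesssim\Delta_t[u],
\]
and \eqref{eq:Did} gives $D_t\lesssim\Delta_t$. The second inequality follows in the same way from $z\mapsto T(\bar z)^*$.

(c) Since $I-S=\int_t^{2t}AT(\rho)\,d\rho+(I-S)^2$, part (a) and \eqref{eq:Did} give
\[
|\langle(I-S)u,v\rangle|\lesssim D_t[u]^{1/2}D_t[v]^{1/2}.
\]
Put $k=s/t$, $\alpha=\Real\langle(I-S^k)u,u\rangle$ and $\beta=kD_t[u]$. Suppose that $\alpha>0$. Writing $I-S^k=\sum_{j=0}^{k-1}(I-S)S^j$ and using (b) and the Cauchy--Schwarz inequality, we get
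\[
\alpha^2\lesssim\beta\sum_{j=0}^{k-1}\Delta_t[S^ju]
=\beta\Bigl(2\eps\sum_{j=0}^{k-1}\|S^ju\|^2+\|u\|^2-\|S^ku\|^2\Bigr)\lesssim\beta(\beta+\alpha),
\]
because $\|u\|^2-\|S^ku\|^2\le2\alpha$. Thus $\alpha\lesssim\beta$ in all cases. Finally, $D_s[u]=\eps(s)\|u\|^2+\alpha\le k\eps\|u\|^2+\alpha\lesssim\beta$.
\end{proof}

The next lemma is the only place where the similarity of the factors is used. Define positive operators $Q_t$, $t\in\Lambda$, by
\[
Q_t[u]:=\bigl\|D_t^{-1/2}\,tAT(2t)u\bigr\|^2.
\]

\begin{lemma}\label{lem:local}
For every $s\in\Lambda$ one has $\sum_{t\le s}Q_t\lesssim c^2\Delta_s$.
\end{lemma}

\begin{proof}
We first recall the standard estimate
\begin{equation}\label{eq:sq1}
\sum_r\|rAT(r)u\|^2\lesssim c^2\|u\|^2.
\end{equation}
Let $\phi(\lambda)=\lambda(1+\lambda)^{-2}$, so that $\phi(rA)=\int_0^\infty(1-\rho)e^{-\rho}T(r\rho)\,d\rho$. Take a contractive Hilbertian norm with $\|\cdot\|\le|\cdot|\le c\|\cdot\|$. The unitary dilation theorem \cite[Theorem~I.8.1]{SNF} and the spectral theorem give
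\[
\sum_r|\phi(rA)u|^2\le|u|^2\sup_{\xi\in\RR}\sum_r|\phi(ir\xi)|^2\lesssim c^2\|u\|^2.
\]
Since $rAT(r)=(I+rA)^2T(r)\phi(rA)$, this proves \eqref{eq:sq1}.

Next we localize \eqref{eq:sq1} by writing $u=(u-T(s)u)+T(s)u$. For the first term, $\|u-T(s)u\|^2\le2D_s[u]$ by \eqref{eq:Did}. For the second, Lemma~\ref{lem:defect}(a) gives $\|rAT(r)T(s)u\|\lesssim(r/s)D_s[u]^{1/2}$. Hence
\begin{equation}\label{eq:sq2}
\sum_{r<s}\|rAT(r)u\|^2\lesssim c^2D_s[u].
\end{equation}

Now let $t\le r$ in $\Lambda$. Lemma~\ref{lem:defect}(c) implies $D_t^{-1}\lesssim(r/t)D_r^{-1}$. Together with part (a) at scale $r$, this yields
\[
\bigl\|D_t^{-1/2}\,tAT(\rho)v\bigr\|\lesssim(t/r)^{1/2}D_r[v]^{1/2},\qquad\rho\in[r,2r].
\]
For $t\le s$, we apply this to each term of the decomposition
\[
T(2t)u=T(2s)u+\sum_{t\le r<s}T(r)v_r,\qquad v_r:=T(r)u-T(3r)u.
\]
Since $D_r[v_r]^{1/2}\lesssim\|v_r\|\lesssim\|rAT(r)u\|$, we obtain
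\[
Q_t[u]^{1/2}\lesssim(t/s)^{1/2}D_s[u]^{1/2}+\sum_{t\le r<s}(t/r)^{1/2}\|rAT(r)u\|.
\]
Young's convolution inequality on $\Lambda\simeq\ZZ$ and \eqref{eq:sq2} now give $\sum_{t\le s}Q_t[u]\lesssim c^2D_s[u]$. It remains to apply Lemma~\ref{lem:defect}(b).
\end{proof}

\subsection{The square function of the product}

We restore the index $n$. From now on in this section, $\cT=\cT_1\otimes\dots\otimes\cT_N$, and $-A$ is its generator. Tensor factors are understood to be in their natural positions, and a subscript $\ne n$, $<n$ or $>n$ denotes the tensor product over the corresponding indices.

\begin{proposition}\label{prop:square}
For all $x$ one has $\displaystyle\int_0^\infty t\|AT(t)x\|^2\,dt\lesssim c^2\|x\|^2$.
\end{proposition}

\begin{proof}
\step{Step 1. An estimate at one scale.}
Fix $t\in\Lambda$. By Leibniz' rule,
\[
\langle tAT(2t)x,x'\rangle=\sum_n\Bigl\langle\bigl(D_{n,t}^{-1/2}tA_nT_n(2t)\otimes T_{\ne n}(t)\bigr)x,\ \bigl(D_{n,t}^{1/2}\otimes T_{\ne n}(t)^*\bigr)x'\Bigr\rangle.
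\]
Put $X_n=(1+2\eps_n(t))^{-1}T_n(t)T_n(t)^*$. Then $0\le X_n\le I$, and $D_{n,t}\lesssim I-X_n$ by Lemma~\ref{lem:defect}(b). Since $\prod_n(1+2\eps_n(t))\lesssim1$,
\[
\sum_nD_{n,t}\otimes T_{\ne n}(t)T_{\ne n}(t)^*\lesssim\sum_nX_{<n}\otimes(I-X_n)\otimes I=I-\bigotimes_nX_n\le I.
\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:onescale}
\|tAT(2t)x\|^2\lesssim\sum_n\bigl(Q_{n,t}\otimes T_{\ne n}(t)^*T_{\ne n}(t)\bigr)[x].
\end{equation}

\step{Step 2. Monotone majorants.}
By Lemma~\ref{lem:local}, there is $\kappa>0$ with $\kappa^{-1}\lesssim c^2$ such that the operators
\[
G_n(s):=I-\kappa\sum_{t\le s}Q_{n,t},\qquad s\in\Lambda,
\]
satisfy
\[
G_n(s)\ge I-\frac{\Delta_{n,s}}{1+2\eps_n(s)}=\frac{T_n(s)^*T_n(s)}{1+2\eps_n(s)}\ge0.
\]
Thus $G_n(s)$ decreases in $s$, and $T_{\ne n}(t)^*T_{\ne n}(t)\lesssim G_{\ne n}(t)$. For $G=\bigotimes_nG_n$ we have $0\le G\le I$ and
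\[
G(t/2)-G(t)=\kappa\sum_nG_{<n}(t)\otimes Q_{n,t}\otimes G_{>n}(t/2)\ge\kappa\sum_nQ_{n,t}\otimes G_{\ne n}(t).
\]
Inserting this in \eqref{eq:onescale} and summing over $t\in\Lambda$, we get
\[
\sum_t\|tAT(2t)x\|^2\lesssim c^2\sum_t\bigl(G(t/2)-G(t)\bigr)[x]\le c^2\|x\|^2.
\]
Since $\|AT(\rho)x\|\le M\|AT(2t)x\|$ for $\rho\in[2t,4t]$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The argument is that of \cite{McIntosh,LeMerdy}; we include it to track the constants. The adjoint factors satisfy the same hypotheses, so Proposition~\ref{prop:square} also holds for the adjoint of $\cT$. Define
\[
B(t):=\pi^{-1/2}\int_0^\infty AT(t+\rho)\rho^{-1/2}\,d\rho,\qquad t>0.
\]
Then $B(t)T(s)=B(t+s)$ and $B(t)^2=\int_0^\infty A^2T(2t+\sigma)\,d\sigma=AT(2t)$. Substituting $\rho=t\sigma$ and applying Minkowski's inequality gives
\[
\int_0^\infty\|B(t)x\|^2\,dt\le\pi\int_0^\infty t\|AT(t)x\|^2\,dt\lesssim c^2\|x\|^2,
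\]
and likewise for $B(t)^*$.

The space is the direct sum of $\ker A$ and the closure of the range of $A$, and $\|AT(t)\|\to0$ as $t\to\infty$. So $T(t)$ has a strong limit $\Pi$, with $\Pi T(s)=\Pi$ and $\|\Pi\|\le M$. Set
\[
|x|^2:=\|\Pi x\|^2+\int_0^\infty\|B(t)x\|^2\,dt.
\]
Then $|T(s)x|\le|x|$ and $|x|\lesssim c\|x\|$. Moreover,
\[
|\langle x-\Pi x,x'\rangle|=2\Bigl|\int_0^\infty\langle B(t)x,B(t)^*x'\rangle\,dt\Bigr|\lesssim c\,|x|\,\|x'\|,
\]
so $\|x\|\lesssim c|x|$. Hence $\cC(\cT)\lesssim c^2$.
\end{proof}

\section{Similarity on holomorphic infinite tensor products}\label{sec:hol}

Theorem~\ref{thm:hol} assumes holomorphy only of the product. To apply Theorem~\ref{thm:finite}, we transfer it to the factors and then normalize them by complex exponentials. We use repeatedly that a holomorphic $C_0$-semigroup satisfies $U(z)\ne0$ throughout its sector. This follows from the semigroup law and the identity theorem.

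\begin{lemma}\label{lem:factorhol}
Let $\cU$ be a $C_0$-semigroup and $\cV$ a semigroup such that $\cT=\cU\otimes\cV$ is a holomorphic $C_0$-semigroup on $\Sigma_\theta$. Then so are $\cU$ and $\cV$, and $T(z)=U(z)\otimes V(z)$ on $\Sigma_\theta$.
\end{lemma}

\begin{proof}
For a unit vector $u$, pairing $T(t)(u\otimes v)$ with $u$ shows that $\langle U(t)u,u\rangle V(t)v\to v$ as $t\to0$. Thus $\cV$ is a $C_0$-semigroup. For a unit vector $v$, define $X(z)$ by $\langle X(z)u,u'\rangle=\langle T(z)(u\otimes v),u'\otimes v\rangle$. Then
\[
X(t)=g(t)U(t),\qquad g(t):=\langle V(t)v,v\rangle.
\]
If $v$ lies in the domain of the generator of $\cV$, then $g\in C^1[0,\infty)$ and $g(0)=1$. Hence $\cU$ is norm differentiable for small $t>0$, with $\|U'(t)\|=O(1/t)$, and so it is holomorphic on some sector. By symmetry, the same is true of $\cV$.

Now choose $v$ in the range of $V(1)$. Then $g$ extends holomorphically, with $|g|\ge1/2$, to a disc about $0$. So $X/g$ is a bounded holomorphic extension of $U$ to the intersection of this disc with $\Sigma_\theta$. The formula $U(z)=U(z/k)^k$, for large $k$, extends it to $\Sigma_\theta$. The same argument applies to $\cV$, and the last assertion follows from the identity theorem.
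\end{proof}

Consequently, in the setting of Theorem~\ref{thm:hol}, if $\cT$ is holomorphic on $\Sigma_\theta$, then so are all $\cT_n$ and $\cT_{>N}$, and
\begin{equation}\label{eq:normz}
\|T(z)\|=\|T_{>N}(z)\|\prod_{n\le N}\|T_n(z)\|,\qquad z\in\Sigma_\theta.
\end{equation}

\begin{lemma}\label{lem:zeta}
In this setting, let $0<\vartheta<\theta$. There are $\zeta_n\in\CC$ with $(\Real\zeta_n)\in\ell^1$ and
\[
\sup_{z\in\Sigma_\vartheta}\prod_n\max\{1,\|e^{\zeta_nz}T_n(z)\|\}<\infty.
\]
\end{lemma}

\begin{proof}
Let $\xi=e^{i\vartheta}$. Choose $\zeta_n$ so that $S_n(z):=e^{\zeta_nz}T_n(z)$ has norm one at both $\xi$ and $\bar\xi$. For $t\in[0,1]$ put $u(t)=\log\|T(t\xi)\|$ and $u_n(t)=\log\|T_n(t\xi)\|$. The function $u$ is bounded, and each $u_n$ is bounded above. By \eqref{eq:normz} and submultiplicativity, $\partial u_n\ge0$ and $\sum_n\partial u_n\le\partial u$. Lemma~\ref{lem:hyers} shows that
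\[
\sum_n\bigl|\log\|S_n(t\xi)\|\bigr|=\sum_n|u_n(t)-tu_n(1)|
\]
is bounded on $[0,1]$. The same holds with $\bar\xi$ in place of $\xi$.

Every $z\in\Sigma_\vartheta$ has the form $s\xi+t\bar\xi$ with $s,t>0$. If $s'$ and $t'$ are the fractional parts of $s$ and $t$, then $\|S_n(z)\|\le\|S_n(s'\xi)\|\|S_n(t'\bar\xi)\|$. This proves the bound.

Finally, with $\tau=\xi+\bar\xi>0$,
\[
-\tau\Real\zeta_n=\log\|T_n(\tau)\|+\log\frac{\|T_n(\xi)\|\|T_n(\bar\xi)\|}{\|T_n(\tau)\|}.
\]
The first terms are absolutely summable by \eqref{eq:tails}. The second terms are nonnegative, and by \eqref{eq:normz} their sum is at most the corresponding quantity for $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
The necessity in (i) and (ii) follows from Theorem~\ref{thm:split}(i), after rescaling the first factor in case (i).

\step{Step 1. Sufficiency in (i).}
Let $c=\sup_n\cC(e_{d_n}\cT_n)<\infty$ with $(d_n)\in\ell^1$. Take $\zeta_n$ from Lemma~\ref{lem:zeta}, and put $d_n'=\min\{d_n,\Real\zeta_n\}$. Then $(d_n')\in\ell^1$. The semigroups
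\[
e^{(d_n'+i\operatorname{Im}\zeta_n)z}T_n(z),\qquad n\le N,
\]
satisfy the hypotheses of Theorem~\ref{thm:finite} on $\Sigma_\vartheta$, with constants independent of $N$. Hence $\sup_N\cC(\bigotimes_{n\le N}e_{d_n'}\cT_n)<\infty$. By Lemma~\ref{lem:lsc}, $e_d\cT\in\SC$ for $d=\sum_nd_n'$.

\step{Step 2. Proof of (iii).}
By Proposition~\ref{prop:facts}, the sequence $d_n=-\omega(\cT_n)$ is balancing. It is the only balancing sequence for which all the rescaled factors can be bounded, since boundedness forces $d_n\le-\omega(\cT_n)$. So the lower estimate follows from Theorem~\ref{thm:split}(i).

For the upper estimate we may assume that $\omega(\cT_n)=0$ for all $n$, and then $\omega(\cT_{>N})=0$ as well. If $\cU$ is holomorphic on $\Sigma_\theta$ and $\omega(\cU)=0$, then its generator has spectral bound zero, and the part of its spectrum in $\{\Real\lambda\ge-1\}$ is compact. So the generator has an approximate eigenvalue $i\beta$ with $\beta\in\RR$, whence $\|U(z)\|\ge|e^{i\beta z}|$ on $\Sigma_\theta$.

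Let $\beta_n$ and $\beta_{>N}$ be such numbers for $\cT_n$ and $\cT_{>N}$, and put $\beta=\beta_1+\dots+\beta_N+\beta_{>N}$. The semigroups $S_n(z)=e^{-i\beta_nz}T_n(z)$ satisfy $\|S_n(z)\|\ge1$, and \eqref{eq:normz} gives
\[
|e^{i\beta z}|\prod_{n\le N}\|S_n(z)\|\le M,\qquad z\in\Sigma_\theta.
\]
This forces $\beta=0$. Theorem~\ref{thm:finite} now yields $\cC(\cT_{\le N})\le K\sup_n\cC(\cT_n)^2$ for all $N$, and Lemma~\ref{lem:lsc} gives the same bound for $\cC(\cT)$.

\step{Step 3. Sufficiency in (ii).}
If $\omega(\cT)=0$, this follows from (iii) and the uniqueness of the balancing sequence. If $\omega(\cT)<0$, we use the familiar Rota-type renorming. By (i), there are $\lambda>0$ and an equivalent Hilbertian norm with $|T(t)x|\le e^{\lambda t}|x|$. Then
\[
|x|^2+2\lambda\int_0^\infty|T(t)x|^2\,dt
\]
is the square of an equivalent Hilbertian norm in which $\cT$ is contractive.
\end{proof}

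\begin{example}
Consider the semigroups of \cite[Theorem~7.8]{OT2},
\[
T_n(z)=\begin{pmatrix}1&\alpha_n(1-e^{-\lambda_nz})\\0&e^{-\lambda_nz}\end{pmatrix},\qquad\alpha_n,\lambda_n>0,
\]
with $y_n=(1,0)$ and $\cC(\cT_n)=\alpha_n+(1+\alpha_n^2)^{1/2}$. There is an absolute constant $\kappa$ such that $|1-q|^2\le\kappa(1-|q|^2)$ for $q=e^{-z}$, $z\in\Sigma_{\pi/4}$. Using $|a+b|^2\le(1+\sigma)|a|^2+(1+\sigma^{-1})|b|^2$ with $\sigma=\kappa\alpha_n^2$, we get $\|T_n(z)\|^2\le1+\kappa\alpha_n^2$ on $\Sigma_{\pi/4}$. By Theorem~\ref{thm:finite} and Lemma~\ref{lem:lsc}, $\bigotimes_n^{\by}\cT_n\in\SC$ for every $(\alpha_n)\in\ell^2$ and all rates $\lambda_n$. In \cite{OT2} this is shown for $\lambda_n=1$ and sufficiently small $\|(\alpha_n)\|_2$.
\end{example}

\begin{example}
Let $B$ be a matrix with spectrum in the open left half-plane. Put $T_n(z)=1\oplus e^{2^nzB}$ and $y_n=1\oplus0$. In a small sector, $\log\|e^{zB}\|\le\|B\||z|$, and $\|e^{zB}\|\le1$ for large $|z|$. So $\prod_n\|T_n(z)\|$ is bounded there, and $\bigotimes_n^{\by}\cT_n\in\SC$. Here all factors have the same similarity constant, which can be arbitrarily large.
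\end{example}

\section{Sharpness of the similarity theorems}\label{sec:sharp}

We now show that, without a uniform bound in a sector, similarity constants can multiply even when all factors are almost contractive. The construction uses projections that almost decrease and distinguish a family of strongly overlapping vectors.

Fix $0<\delta<1$ and unit vectors $\phi_0,\phi_1\in\CC^2$ with $\langle\phi_0,\phi_1\rangle=\delta$. For an integer $0\le k<2^L$ with binary digits $k_1,\dots,k_L$, starting from the leading one, put $\psi_k=\phi_{k_1}\otimes\dots\otimes\phi_{k_L}$.

\begin{lemma}\label{lem:proj}
There are orthogonal projections $p_j$, $0\le j<2^{L+1}$, on $(\CC^2)^{\otimes L}$ such that
\[
p_{2k}\psi_k=\psi_k,\qquad p_{2k+1}\psi_k=0,\qquad p_j\le p_i+3\delta I\quad(i\le j).
\]
\end{lemma}

\begin{proof}
For $L=0$ take the list $(1,0)$. Let $\pi_0,\pi_1$ be the projections onto the lines spanned by $\phi_0,\phi_1$. Given the list $(p_j')$ for $L-1$, take the projections $I-\pi_0\otimes(I-p_j')$, in order, followed by the projections $\pi_1\otimes p_j'$. The first two identities follow by induction.

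We claim that $\|(I-p_i)p_j\|\le\delta$ for $i\le j$. If both indices lie in the same half of the list, then $(I-p_i)p_j$ has the form $\pi_0\otimes(I-p_{i'}')p_{j'}'$ or $\pi_1\otimes(I-p_{i'}')p_{j'}'$ with $i'\le j'$, and induction applies. Otherwise it is the tensor product of $\pi_0\pi_1$, which has norm $\delta$, with a contraction. This proves the claim. Hence $\|p_jx\|\le\|p_ix\|+\delta\|x\|$, and squaring completes the proof.
\end{proof}

\begin{proposition}\label{prop:block}
Let $c_1,\dots,c_N\ge1$ and $0<\eta<1$. There are exponentially stable $C_0$-semigroups $\cS_1,\dots,\cS_N$ on finite-dimensional Hilbert spaces such that
\[
\cC(\cS_n)\le c_n,\qquad\sup_{t\ge0}\|S_n(t)\|\le1+\eta,\qquad\cC(\cS_1\otimes\dots\otimes\cS_N)\ge(1-\eta)\prod_{n=1}^Nc_n.
\]
\end{proposition}

\begin{proof}
\step{Step 1. Weighted translations.}
Choose $\delta$ with $3\delta\max_nc_n^2\le\eta$, and let $L$ be large. Put $E=(\CC^2)^{\otimes L}$, $\ell=2^{L+1}$ and $W_n(j)=I+(c_n^2-1)p_j$. Let $\cR_n$ be the nilpotent right translation semigroup on $L^2((0,\ell);E)$, equipped with the norm given by
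\[
\|f\|^2=\int_0^\ell W_n(\lfloor r\rfloor)[f(r)]\,dr.
\]
Translations are contractive in the unweighted norm, so $\cC(\cR_n)\le c_n$. By Lemma~\ref{lem:proj}, $W_n(j)\le(1+\eta)W_n(i)$ for $i\le j$, so $\|R_n(t)\|\le1+\eta$.

\step{Step 2. A lower bound for the product.}
Let $\cR=\bigotimes_n\cR_n$, $\gamma=\cC(\cR)$ and $b=\prod_nc_n^2$. Let $P$ satisfy \eqref{eq:P} for $\cR$ with constant $\gamma$. For $v\in E^{\otimes N}$ and $0\le j<\ell$, put $\iota_jv=\chi_{[j,j+1)^N}v$, and define $G_j$ by $G_j[v]=P[\iota_jv]$. Since $R(1)\iota_j=\iota_{j+1}$ for $j<\ell-1$, we have
\[
G_{j+1}\le G_j,\qquad W(j)\le G_j\le\gamma^2W(j),\qquad\text{where }W(j):=\bigotimes_nW_n(j).
\]
The unit vectors $\Psi_k=\psi_k^{\otimes N}$ satisfy $W(2k)\Psi_k=b\Psi_k$ and $W(2k+1)\Psi_k=\Psi_k$. So the operators $Y_k=G_{2k}-G_{2k+1}\ge0$ satisfy
\begin{equation}\label{eq:Y}
Y_k[\Psi_k]\ge b-\gamma^2,\qquad\sum_kY_k\le G_0\le\gamma^2bI.
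\end{equation}

We now use a standard trace bound from quantum state discrimination; cf.\ \cite{Helstrom}. Let $\Pi_0,\Pi_1$ be the rank-one projections associated with $\phi_0^{\otimes N},\phi_1^{\otimes N}$. The operator $Z=\Pi_0+(\Pi_1-\Pi_0)_+$ dominates both of them, and
\[
\tr Z=1+\sqrt{1-\delta^{2N}}=:2q,\qquad q<1.
\]
After a permutation of the tensor factors that does not depend on $k$, the projection associated with $\Psi_k$ is $\Pi_{k_1}\otimes\dots\otimes\Pi_{k_L}\le Z^{\otimes L}$. Hence \eqref{eq:Y} gives
\[
2^L(b-\gamma^2)\le\sum_k\tr(Y_kZ^{\otimes L})\le\gamma^2b\,(2q)^L,
\]
that is, $\gamma^2\ge b/(1+bq^L)$. Fix $L$ so large that $\gamma>(1-\eta)\prod_nc_n$.

\step{Step 3. Reduction to matrices.}
For $\nu\in\NN$ put
\[
S_n^{(\nu)}(t):=\exp\bigl(\nu t(R_n(1/\nu)-I)\bigr)=e^{-\nu t}\sum_{k\ge0}\frac{(\nu t)^k}{k!}R_n(k/\nu).
\]
These operators are averages of the $R_n(s)$, so the two upper bounds of Step~1 persist. The semigroups are exponentially stable, because $R_n(1/\nu)$ is nilpotent. By Hille's exponential formula, $S_n^{(\nu)}(t)\to R_n(t)$ strongly as $\nu\to\infty$. By Lemma~\ref{lem:lsc}, the lower bound of Step~2 persists for large $\nu$.

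Finally, the weights are constant on the intervals $[k/\nu,(k+1)/\nu)$. Therefore $R_n(1/\nu)$ is unitarily equivalent to the tensor product of a matrix with the identity on $L^2(0,1/\nu)$. Discarding that identity changes none of the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Split $\NN$ into consecutive finite blocks $I_j$ with $\prod_{n\in I_j}c_n\ge4j$. Apply Proposition~\ref{prop:block} to each block, with $\eta_j\le1/2$ so small that $\prod_j(1+\eta_j)^{|I_j|}\le1+\eta$. The resulting semigroups $\cS_n$ satisfy $\cC(\cS_{I_j})\ge2j$, where $\cS_{I_j}=\bigotimes_{n\in I_j}\cS_n$.

The function $f_j(t)=t\sum_{n\in I_j}\|S_n'(t)\|$ is bounded and tends to $0$ at infinity. Choose $\tau_j>0$ so small that
\begin{equation}\label{eq:tau}
\cC(e_{-j\tau_j}\cS_{I_j})>j,\qquad f_j(t/\tau_j)\le2^{-j-1}w(t),\quad0<t\le1.
\end{equation}
The first requirement can be met by Lemma~\ref{lem:lsc}. For the second, choose $t_j>0$ with $w\ge2^{j+1}\sup f_j$ on $(0,t_j]$, and then $\tau_j$ with $f_j\le2^{-j-1}$ on $[t_j/\tau_j,\infty)$.

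For $n\in I_j$ put
\[
U_n(t)=S_n(t/\tau_j),\qquad T_n(t)=1\oplus U_n(t),\qquad y_n=1\oplus0.
\]
These factors satisfy the required bounds. By Proposition~\ref{prop:facts}, $\cT$ is well defined. It is the orthogonal sum, over the finite sets $F\subset\NN$, of the semigroups $\cU_F=\bigotimes_{n\in F}\cU_n$. These are bounded by $1+\eta$, so $\cT$ is a $C_0$-semigroup.

(i) By Leibniz' rule and \eqref{eq:tau}, for every $F$,
\[
t\|U_F'(t)\|\le(1+\eta)\sum_jf_j(t/\tau_j)\le w(t),\qquad0<t\le1.
\]
Hence $T(t)$ maps into the domain of the generator, and (i) follows.

(ii) For every $j$ we have $\cC(e_{-j}\cT)\ge\cC(e_{-j}\cU_{I_j})=\cC(e_{-j\tau_j}\cS_{I_j})>j$. Since $\cC(e_{-\lambda}\cT)$ is nonincreasing in $\lambda$, it is infinite for all $\lambda$.

(iii) Add a small multiple of $\int_0^\infty\|U_n(t)x\|^2\,dt$ to the square of an optimal contractive norm for $\cU_n$. This gives a norm of distortion at most $2c_n$ in which $U_n(t)$ has norm at most $e^{-\mu_nt}$, for some $\mu_n>0$. Choose $\lambda_n>0$ inductively so that
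\[
\lambda_n\mu_n\ge\sum_{l<n}\lambda_l\|U_l'(0)\|.
\]
Given a nonempty finite set $F$, renorm only the factor with index $\max F$. Then $\bigotimes_{n\in F}U_n(\lambda_nt)$ becomes contractive. So every summand has similarity constant at most $2\sup_nc_n$, which proves (iii).
\end{proof}

\begin{remark}
If the $\tau_j$ are instead chosen so large that $\sum_n\|U_n'(0)\|<\infty$, then $\cT$ has a bounded generator. It is then entire and bounded by $1+\eta$ on $[0,\infty)$, while $\cC(\cT)\ge\cC(\cS_{I_j})\ge2j$ for all $j$. Thus, in Theorem~\ref{thm:hol}(ii), boundedness in a sector cannot be replaced by boundedness on the half-line.
\end{remark}

\end{document}
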